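\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec}
\titlelabel{\thetitle.\,\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf A short proof of the classification of\\ orthogonal signed graphs of degree 5}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A connected signed graph is called orthogonal if distinct rows of its signed adjacency matrix $A$ are orthogonal. Levit, Mohar and Tayfeh-Rezaie recently classified those of degree $5$. We give a short proof of their theorem that uses no computation and no earlier classification. If two vertices have four common neighbors, then on suitable vectors $A$ splits as $2B+M$ for two anticommuting involutions $B$ and $M$, and the three infinite families are the three ways in which $M$ can act on a cycle. Otherwise the signed graph is encoded by a system of cycles in $K_5$, and only three such systems exist.
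\end{abstract}

\section{Introduction}

A {\sl signed graph} $\Gamma=(G,\sigma)$ consists of a finite simple graph $G$ together with a sign $\sigma(uv)=\pm1$ on each edge. Its {\sl signed adjacency matrix} $A$ has entry $\sigma(uv)$ when $uv$ is an edge and $0$ otherwise. We call $\Gamma$ {\sl orthogonal} if $G$ is connected and $A^2$ is diagonal. The diagonal of $A^2$ lists the degrees and $A$ commutes with $A^2$, so such a graph is regular.

The examples of degree at most $4$ are known from the work of McKee and Smyth \cite{MS}. Stani\'c \cite{St} gave a partial description in degree $5$, and Levit, Mohar and Tayfeh-Rezaie \cite{LMT} completed it. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[\cite{LMT}]\label{thm:short}
Up to switching equivalence, the orthogonal signed graphs of degree $5$ are:
\begin{enumerate}
\item four sporadic graphs, on $16$, $24$, $28$ and $32$ vertices,
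\item $T_n\square K_2$ for $n\geqslant 3$,
\item $T_n^+$ for $n\geqslant 3$,
\item $T_{2n}^\ast$ for $n\geqslant 2$.
\end{enumerate}
\end{theorem}

The sporadic graphs are described in Section \ref{sec:sporadic} and the families in Definitions \ref{def:T} and \ref{def:T5}. We prove the more precise Theorem \ref{thm:main}, which is \cite[Theorem 2.4]{LMT}. (The summary statement \cite[Theorem 1.1]{LMT} has $n\geqslant5$ in item 3. This leaves out $T_3^+$, which does appear in the precise version.)

\subsection{Background and earlier work}

Call two vertices {\sl twins} if they have exactly four common neighbors. The proof in \cite{LMT} has three parts. When there are no twins, it takes the eight $5$-regular $(0,2)$-graphs from Brouwer's classification \cite{Br} and reports which of them can be signed. When some vertex has two twins, it runs a case analysis based on a list of possible vertex neighborhoods. In the remaining case it finds a copy of $T_n$ and then locates the missing edges. A parallel division into cases goes back to the study of weighing matrices of weight $5$ by Chan, Rodger and Seberry \cite{CRS}. Harada and Munemasa \cite[Section 4]{HM} corrected the twin-free case of that work by extending partial matrices, and \cite{St} rests on these two papers. The four twin-free signed graphs are also listed by Greaves and Stani\'c \cite{GS}.

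We replace the first part by a direct argument, and the other two by a single argument that has no small exceptional cases.

Without twins, we normalize the first two layers around a vertex as in \cite{GS,HM} and record each further vertex as a cycle in $K_5$. This is the classical method of Hussain chains for biplanes \cite{Hus}. The signs give the cycles a direction, and the directions leave only three possibilities, which correspond to the three matrices in \cite{HM}.

With twins, we let $A$ act on sums and differences of twins. The resulting ring of vertex pairs is the one found in \cite{LMT}, and it is the ring of conjugate vertices in \cite{MS}. It is observed in \cite[Section 3.1]{LMT}, after the classification, that each infinite family decomposes into orthogonal parts of degrees $4$ and $1$. Anticommuting parts of this kind also underlie Huang's signing of the hypercube \cite{Hu}. Our main point is that such a decomposition can be obtained at the outset, in a few lines (Lemma \ref{lem:BM}), and that the families can be read off from it.

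\subsection{Preliminaries}

We identify the vertices with the standard basis of $\mathbb Z^{V(G)}$, so that $Av$ is the row of the vertex $v$. {\sl Switching} at $v$ replaces the basis vector $v$ by $-v$, and so negates the edges at $v$. Signed graphs that differ by switchings and a relabeling are {\sl switching equivalent}. We write $N(v)$ for the set of neighbors of $v$.

In degree $5$, orthogonality reads $A^2=5I$. Thus two distinct vertices have $0$, $2$ or $4$ common neighbors, and exactly half of the $2$-walks between them are positive. (The sign of a walk is the product of the signs of its edges.) Since $G$ is connected, any $5$-regular subgraph of $G$ is all of $G$.

\subsection{The sporadic graphs}\label{sec:sporadic}

For a signed graph $\Delta$ with matrix $A_\Delta$, and for a square $(0,\pm1)$-matrix $W$ with $WW^T=kI$, the matrices
\[
\begin{bmatrix}A_\Delta&I\\ I&-A_\Delta\end{bmatrix}
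\qquad\text{and}\qquad
\begin{bmatrix}0&W\\ W^T&0\end{bmatrix}
\]
define the product $\Delta\square K_2$ and the {\sl bipartite signed graph of $W$}. If $\Delta$ is orthogonal, then so is $\Delta\square K_2$. The four sporadic graphs are as follows.

\begin{itemize}
\item The folded cube $Q_4^+$ is the $4$-cube with antipodal vertices joined. By Alon and Zheng \cite{AZ} it has an orthogonal signing, denoted $\overline{Q_4^+}$. It has $16$ vertices.

\item Let $S$ be the cyclic shift matrix of order $5$ and $\mathbf 1$ the all-ones column. The matrix
\[
W(12,5)=\begin{bmatrix}
0&\mathbf 1^T&0&0\\
\mathbf 1&S-S^{-1}&S^{-1}-I&0\\
0&I-S&S^{-1}-S&\mathbf 1\\
0&0&\mathbf 1^T&0
\end{bmatrix}
\]
has orthogonal rows, and its nonzero entries mark the adjacencies of the icosahedron. Its bipartite signed graph has $24$ vertices.

\item Let $F$ be the bipartite signed graph of the circulant matrix $W(7,4)$ with first row $(-1,1,1,0,1,0,0)$. Then $F\square K_2$ has $28$ vertices.

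\item The signed cube $\overline{Q_5}$ is obtained from $K_1$ by taking the product with $K_2$ five times. It has $32$ vertices.
\end{itemize}
In each of these graphs two vertices have $0$ or $2$ common neighbors, so there are no twins.

\section{Orthogonal $5$-regular signed graphs}

\begin{definition}\label{def:T}
For $n\geqslant3$, the signed graph $T_n$ has vertices $u_j,v_j$ with $j\in\mathbb Z_n$. There are positive edges from $u_j$ to $u_{j+1}$ and $v_{j+1}$, and negative edges from $v_j$ to $u_{j+1}$ and $v_{j+1}$.
\end{definition}

\begin{definition}\label{def:T5}
For $n\geqslant 3$, adding the positive edges $u_jv_j$ to $T_n$ gives $T_n^+$. For $n\geqslant2$, adding the positive edges $u_jv_{j+n}$, $j\in\mathbb Z_{2n}$, to $T_{2n}$ gives $T_{2n}^\ast$.
\end{definition}

These signed graphs are orthogonal. Indeed, the matrix of $T_n$ sends $u_j-v_j$ to $2(u_{j+1}+v_{j+1})$ and $u_{j+1}+v_{j+1}$ to $2(u_j-v_j)$. Hence it squares to $4I$ and anticommutes with the matrix of either added matching.

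Let $D_G$ be the graph on $V(G)$ whose edges are the pairs of twins.

\begin{theorem}\label{thm:main}
Let $\Gamma=(G,\sigma)$ be an orthogonal signed graph of degree $5$. Then, up to switching equivalence, one of the following holds.
\begin{enumerate}
\item $D_G$ has no edges, and $\Gamma$ is $\overline{Q_4^+}$, the bipartite signed graph of $W(12,5)$, $F\square K_2$ or $\overline{Q_5}$.
\item $D_G$ contains a triangle, and $\Gamma$ is $T_3^+$, $T_6^\ast$, $T_4\square K_2$ or $T_4^+$.
\item $D_G$ is a perfect matching, and $\Gamma$ is $T_n\square K_2$ with $n\geqslant3$ and $n\neq4$, or $T_n^+$ with $n\geqslant5$, or $T_{2n}^\ast$ with $n\geqslant4$.
\end{enumerate}
\end{theorem}

The theorem follows from Lemmas \ref{lem:case1}, \ref{lem:families} and \ref{lem:D} below.

\subsection{Graphs without twins}

In this subsection any two vertices have $0$ or $2$ common neighbors. In particular, every $4$-cycle is negative. Fix a vertex $o$, switch so that its edges are positive, and let $L_i$ be the set of vertices at distance $i$ from $o$.

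A vertex of $L_1$ has either no neighbors in $L_1$, or two, joined to it with opposite signs. So an edge inside $L_1$ would lie on an even cycle inside $L_1$. This would be a $4$-cycle, and two opposite vertices on it would have three common neighbors. As $o$ was arbitrary, $G$ has no triangles.

Label $L_1$ by $\mathbb Z_5$. Any two $a,b\in L_1$ have one common neighbor $ab$ other than $o$, and these ten vertices are distinct and make up $L_2$. We regard them as the edges of a complete graph $K$ on $L_1$. The vertex $ab$ is joined to one of $a,b$ negatively and to the other positively, and we direct it from the former to the latter. Switching at $ab$ reverses this direction.

For $z\notin L_1$, let $C_z$ consist of the edges $e$ of $K$ that are adjacent to $z$ in $G$, with $e$ reversed if $\sigma(ze)=-1$. For $z\neq o$, the $2$-walks from $z$ to $a\in L_1$ correspond to the arcs of $C_z$ at $a$, and the positive walks to the arcs entering $a$. So $C_z$ either misses $a$, or enters it once and leaves it once. Since $K$ has only five points, $C_z$ is empty or a single directed cycle. We call the nonempty $C_z$ {\sl Hussain cycles} and consider them up to reversal.

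Two incident edges of $K$ have exactly one common neighbor in $L_1$, and two disjoint edges have none. This gives two rules.
\begin{enumerate}[label=(H\arabic*)]
\item Every path with two edges in $K$ lies in $C_z$ for exactly one $z$.
\item If a Hussain cycle contains disjoint arcs $a\to b$ and $c\to d$, then another one contains $a\to b$ and $d\to c$.
\end{enumerate}

\begin{lemma}\label{lem:cycles}
After relabeling $L_1$, the Hussain cycles are one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the pentagons $(0,1,2,3,4)$ and $(0,2,4,1,3)$, and the five quadrangles $(i,i+1,i+3,i+2)$;
\item the three quadrangles on $\{1,2,3,4\}$ and the six triangles through $0$;
\item the ten triangles.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $(0,1,2,3,4)$ occurs. By (H2), so does one of $(0,1,3,2)$, $(0,1,4,3,2)$ and $(0,1,3,2,4)$. The last two violate (H1), because they contain the paths $4,3,2$ and $4,0,1$ respectively. So $(0,1,3,2)$ occurs, and by symmetry so do its translates. The only two-edge paths not yet covered are $i-2,\,i,\,i+2$, and these must form the second pentagon. This is (a).

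Suppose there is no pentagon, but $(1,2,3,4)$ occurs. Applying (H2) to its two pairs of opposite edges gives the other two quadrangles on $\{1,2,3,4\}$. The three quadrangles cover all two-edge paths that avoid $0$. Every other quadrangle, and every triangle avoiding $0$, contains such a path. So the remaining cycles are triangles through $0$, and (H1) gives (b).

If only triangles occur, then (H1) gives (c).
\end{proof}

\begin{lemma}\label{lem:case1}
If $\Gamma$ has no twins, then it is switching equivalent to one of the four sporadic graphs.
\end{lemma}

\begin{proof}
We show that $\Gamma$ has $16$, $24$, $28$ or $32$ vertices, and that each order allows at most one switching class. This suffices, because the sporadic graphs have these orders and have no twins.

First suppose that some $ab\in L_2$ has a neighbor in $L_2$. Since $G$ has no triangles, $C_{ab}$ avoids $a$ and $b$, so it is the triangle on the other three points. The same then applies to each edge of that triangle. The disjointness graph on the edges of $K$ is the Petersen graph, which is connected. Hence $L_2$ induces this graph, and $G$ has $16$ vertices.

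For a Petersen edge joining $a\to b$ to $c\to d$, let $x$ be the fifth point, and let $\eps$ be the sign of the edge times the sign of the permutation $(a,b,c,d,x)$ of $(0,1,2,3,4)$. This number is symmetric in the two ends and is unchanged by switching in $L_2$. It is the same for the three Petersen edges at $ab$, since $C_{ab}$ is a directed triangle and rotating $c,d,x$ is an even permutation. So $\eps$ is constant. Exchanging two labels in $L_1$ if necessary, we have $\eps=1$, and this determines $\Gamma$.

Now suppose that $L_2$ is independent. Then $z\mapsto C_z$ is a bijection from $L_3$ to the Hussain cycles, and switching at $z$ reverses $C_z$. So in each case of Lemma \ref{lem:cycles}, the rows of all vertices within distance $2$ of $o$ are determined up to switching.

{\sl Cases} (a) {\sl and} (b). If $C_z$ is a quadrangle, then $z$ has just one neighbor $w$ outside $L_2$. From $A^2z=5z$ we get
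\[
\sigma(zw)\,Aw=5z-\sum_{e\in C_z}\sigma(ze)\,Ae .
\]
The right side is known and is supported on $L_1\cup L_3$. Hence $w\in L_4$, all its neighbors lie in $L_3$, and its row is determined up to sign.

In (a) the pentagons already have five neighbors, so $w$ is adjacent to the five quadrangles. In (b) four triangles share exactly one edge with $C_z$, and each needs $w$ as a second common neighbor with $z$. So the three quadrangles give three different vertices $w$, and every triangle is adjacent to two of them. In both cases every vertex found now has degree $5$. Thus $\Gamma$ is determined, and it has $16+7+1=24$ or $16+9+3=28$ vertices.

{\sl Case} (c). Let $w\notin L_2$ have a neighbor in $L_3$. The common neighbors of $w$ and any $e\in L_2$ lie in $L_3$, so the triangles adjacent to $w$ cover each edge of $K$ zero times or twice. Their number is therefore even, greater than two and at most five. So there are four, each sharing an edge with the other three, and they are the faces of a tetrahedron in $K$. In particular $w\notin L_3$, since otherwise $w$ would have seven neighbors.

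Two faces of a tetrahedron have one common neighbor in $L_2$, and so exactly one outside $L_2$. Hence $L_4$ has one vertex for each of the five tetrahedra. Each of these has one more neighbor. Two tetrahedra share exactly one face, so these last neighbors all coincide. Thus $G$ is the $5$-cube, with $32$ vertices. Any two edges from a vertex of $L_i$ to $L_{i-1}$ lie on a $4$-cycle through $L_{i-2}$. As all $4$-cycles are negative, the signs are determined layer by layer up to switching.
\end{proof}

\subsection{Graphs with twins}

From now on $\Gamma$ has a pair of twins. A {\sl root} is a vector $\pm u\pm v$, where $u$ and $v$ are distinct vertices, and $\{u,v\}$ is its {\sl support}. Two roots have even inner product exactly when their supports are equal or disjoint. In that case the inner product is $2$, $-2$ or $0$ according as the roots are equal, opposite or neither.

Let $R$ be the set of roots supported on a pair of twins. For any root $\alpha$ with support $\{u,v\}$, the vector $A\alpha$ has squared length $10$ and entries in $[-2,2]$. Its odd entries lie on the symmetric difference of $N(u)$ and $N(v)$. So $\alpha\in R$ if and only if $A\alpha$ has exactly two odd entries. In that case there is a unique expression
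\begin{equation}\label{eq:split}
A\alpha=2B\alpha+M\alpha
\end{equation}
in which $B\alpha$ and $M\alpha$ are roots with disjoint supports. This defines two maps $B$ and $M$ on $R$, and both commute with negation.

\begin{lemma}\label{lem:BM}
The maps $B$ and $M$ send $R$ to itself and satisfy $B^2=M^2=1$ and $BM=-MB$.
\end{lemma}

\begin{proof}
Let $\beta=B\alpha$ and $\gamma=M\alpha$. Since $\ip{A\beta}{\alpha}=\ip{\beta}{A\alpha}=4$, the vector $A\beta$ agrees with $2\alpha$ on the support of $\alpha$. It has squared length $10$, so
\[
A\beta=2\alpha+\delta
\]
for a root $\delta$ with support disjoint from that of $\alpha$. Applying $A$ to \eqref{eq:split} gives
\[
A\gamma=5\alpha-2A\beta=-2\delta+\alpha .
\]
These two equations say that $\beta,\gamma\in R$, that $B\beta=M\gamma=\alpha$, and that $M\beta=\delta=-B\gamma$.
\end{proof}

Form a graph $H$ whose vertices are the elements of $R$ taken up to sign. Join $\alpha$ to $B\alpha$, and also to the one other vertex of $H$ with the same support as $\alpha$. The support of $B\alpha$ consists of common neighbors of the two twins, so it is disjoint from the support of $\alpha$. Hence $H$ is the union of two disjoint perfect matchings, and its components are alternating cycles.

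The support of $M\alpha$ depends only on the support of $\alpha$. Together with Lemma \ref{lem:BM}, this shows that $M$ induces an automorphism of $H$ that preserves each matching and squares to the identity.

Fix any cycle $Z$ of $H$. We may list it as $\beta_0,\alpha_0,\beta_1,\alpha_1,\dots,\beta_{n-1},\alpha_{n-1}$, where $\alpha_j$ and $\beta_j$ have the same support $P_j$ and the signs are chosen so that
\[
B\alpha_j=\beta_{j+1}\qquad(j\in\mathbb Z_n).
\]
The pairs $P_0,\dots,P_{n-1}$ are distinct. Moreover $P_{j-1}$ and $P_{j+1}$ partition the four common neighbors of $P_j$, so $n\geqslant3$. Let $P_j'$ be the common support of $M\alpha_j$ and $M\beta_j$.

A vertex may have several twins, so we must check that these pairs do not overlap.

\begin{lemma}\label{lem:disjoint}
Any two of the sets $P_0,\dots,P_{n-1},P_0',\dots,P_{n-1}'$ are equal or disjoint.
\end{lemma}

\begin{proof}
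We prove by induction on $d\geqslant0$ that $\ip{\xi}{\alpha_{i+d}}$ is even for all $i$ and both $\xi\in\{\alpha_i,M\alpha_i\}$. For $d=0$, note that $\ip{M\alpha_i}{\alpha_i}\equiv\ip{A\alpha_i}{\alpha_i}\equiv0\pmod 2$. For $d=1$, the set $P_{i+1}$ is disjoint from both $P_i$ and $P_i'$.

Let $d\geqslant2$ and put $\eta=\alpha_{i+d-1}$. As $A$ is symmetric,
\[
2\ip{B\xi}{\eta}+\ip{M\xi}{\eta}=2\ip{\xi}{B\eta}+\ip{\xi}{M\eta}.
\]
By the case $d-1$, the term $\ip{M\xi}{\eta}$ is even, and hence so is $\ip{\xi}{M\eta}$. These two terms are then equal, because $M\xi=\pm\eta$ if and only if $\xi=\pm M\eta$, with the same sign. Therefore
\[
\ip{\xi}{\beta_{i+d}}=\ip{B\xi}{\alpha_{i+d-1}}.
\]
Here $B\xi$ is $\beta_{i+1}$ or $-M\beta_{i+1}$, so the right side is even by the case $d-2$. (Parity depends only on supports, so each $\beta_j$ may be replaced by $\alpha_j$.) This completes the induction.

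Finally, $\ip{M\alpha_i}{M\alpha_j}\equiv\ip{A\alpha_i}{A\alpha_j}=5\ip{\alpha_i}{\alpha_j}\equiv0\pmod2$.
\end{proof}

\begin{lemma}\label{lem:families}
If $\Gamma$ has twins, then it is switching equivalent to $T_n\square K_2$, $T_n^+$ or $T_n^\ast$, where $n\geqslant 3$ and $n$ is even in the last case.
\end{lemma}

\begin{proof}
Put
\[
u_j=\tfrac12(\beta_j+\alpha_j),\quad v_j=\tfrac12(\beta_j-\alpha_j),\quad
u_j'=\tfrac12(M\beta_j+M\alpha_j),\quad v_j'=\tfrac12(M\beta_j-M\alpha_j).
\]
Up to sign, $u_j,v_j$ are the two vertices of $P_j$ and $u_j',v_j'$ are the two vertices of $P_j'$. By Lemma \ref{lem:disjoint} we may switch so that the $u_j$ and $v_j$ are $2n$ distinct vertices. Then \eqref{eq:split} gives
\begin{equation}\label{eq:T}
\begin{aligned}
Au_j&=(u_{j-1}-v_{j-1})+(u_{j+1}+v_{j+1})+u_j',\\
Av_j&=(u_{j-1}-v_{j-1})-(u_{j+1}+v_{j+1})+v_j'.
\end{aligned}
\end{equation}
The terms in parentheses are exactly the edges of $T_n$. The automorphism $M$ either moves $Z$ to another cycle, reflects it, or rotates it.

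{\sl $M$ moves $Z$.} Then no $P_j'$ equals any $P_i$, and by Lemma \ref{lem:disjoint} all $2n$ pairs are disjoint. Since $AM\xi=-2MB\xi+\xi$ for $\xi\in R$, equations \eqref{eq:T} also hold with primed and unprimed vertices exchanged and the terms in parentheses negated. So $\Gamma$ is $T_n\square K_2$.

{\sl $M$ reflects $Z$.} A reflection that fixes a vertex would exchange the two matchings, so $M$ reverses an edge of $Z$. Thus $M\alpha_j=\pm B\alpha_j$ or $M\alpha_j=\pm\beta_j$ for some $j$. The first contradicts the disjointness of supports in \eqref{eq:split}. The second gives $\ip{A\alpha_j}{\beta_j}=\pm2$, whereas $\ip{A(u_j-v_j)}{u_j+v_j}=0$ because $A$ has zero diagonal. So this case does not occur.

{\sl $M$ rotates $Z$.} As $M^2=1$ and $MB=-BM$, there are signs $\eps_j$ and a shift $s\in\{0,n/2\}$ such that
\[
M\alpha_j=\eps_j\alpha_{j+s},\qquad M\beta_{j+1}=-\eps_j\beta_{j+1+s}.
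\]
We claim that the $\alpha_j$ and $\beta_j$ can be chosen so that every $\eps_j$ is $-1$.

If $s=0$, the zero diagonal of $A$ gives
\[
0=\ip{A\alpha_j}{\alpha_j}+\ip{A\beta_j}{\beta_j}=2\eps_j-2\eps_{j-1}.
\]
So $\eps_j$ is constant. Listing $Z$ in the opposite direction exchanges the $\alpha$'s with the $\beta$'s and changes the sign of this constant. If $s=n/2$, then $\eps_{j+s}=\eps_j$. Negating $\alpha_j$ and $\beta_{j+1}$ changes these two signs and no others. This proves the claim.

Now $u_j'=v_{j+s}$ and $v_j'=u_{j+s}$. So \eqref{eq:T} describes $T_n^+$ if $s=0$, and $T_n^\ast$ if $s=n/2$.
\end{proof}

This proves Theorem \ref{thm:short}. For Theorem \ref{thm:main} it remains to sort the three families according to $D_G$.

\begin{lemma}\label{lem:D}
Among the graphs in Lemma \ref{lem:families}, $D_G$ contains a triangle for $T_3^+$, $T_6^\ast$, $T_4\square K_2$, $T_4^+$ and $T_4^\ast$, and is a perfect matching for all others. Moreover, $T_4^\ast$ is switching equivalent to $T_4^+$.
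\end{lemma}

\begin{proof}
The vertices fall into pairs of twins, arranged in one or two rings of length $n$. A vertex in a pair $X$ is adjacent to all vertices of the two pairs next to $X$, and to one vertex of a partner pair $X'$.

Let $X\neq Y$ be pairs, and let $r$ be the number of pairs next to both. Put $t=1$ if $X'$ is next to $Y$ (equivalently, if $Y'$ is next to $X$), and $t=0$ otherwise. Any $x\in X$ and $y\in Y$ have $2r+2t$ common neighbors. So $X\cup Y$ is a clique of $D_G$ if $r+t=2$, and otherwise $D_G$ has no edge between $X$ and $Y$.

The value $r=2$ occurs exactly when $n=4$. The values $r=t=1$ require a single ring whose shift $s\in\{0,n/2\}$ is congruent to $\pm1$ or $\pm3$ modulo $n$. They occur exactly for $T_3^+$ and $T_6^\ast$.

Finally, $u_0$ and $v_2$ are adjacent twins in $T_4^\ast$. If $Z$ is chosen with $P_0=\{u_0,v_2\}$, then $P_0'=P_0$, and the proof of Lemma \ref{lem:families} ends in the case $s=0$. So this graph on eight vertices is equivalent to $T_4^+$.
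\end{proof}

\section{Some thoughts on $k>5$}

Both halves of the proof use the degree in an essential way. In degree $6$ a Hussain cycle may be replaced by two disjoint triangles. Also, if $\alpha$ is supported on two vertices with four common neighbors, then $A\alpha$ has four odd entries, so the remainder in \eqref{eq:split} is no longer a root. This is consistent with the much wider range of $6$-regular examples constructed in \cite[Section 3]{LMT}.

\section*{Statement of AI usage.}
This paper was written by Claude, an AI system. No step of the proof relies on a computer calculation.

\begin{thebibliography}{99}

\bibitem{AZ} N. Alon and K. Zheng, \emph{Unitary signings and induced subgraphs of Cayley graphs of $\mathbb Z_2^n$}, Adv. Comb. (2020); arXiv:2003.04926.

\bibitem{Br} A. E. Brouwer, \emph{Classification of small $(0,2)$-graphs}, J. Combin. Theory Ser. A \textbf{113} (2006), 1636--1645.

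\bibitem{CRS} H. C. Chan, C. A. Rodger and J. Seberry, \emph{On inequivalent weighing matrices}, Ars Combin. \textbf{21-A} (1986), 299--333.

\bibitem{GS} G. R. W. Greaves and Z. Stani\'c, \emph{Signed $(0,2)$-graphs with few eigenvalues and a symmetric spectrum}, J. Combin. Des. \textbf{30} (2022); arXiv:2107.11556.

\bibitem{HM} M. Harada and A. Munemasa, \emph{On the classification of weighing matrices and self-orthogonal codes}, J. Combin. Des. \textbf{20} (2012); arXiv:1011.5382.

\bibitem{Hu} H. Huang, \emph{Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture}, Ann. of Math. \textbf{190} (2019), 949--955.

\bibitem{Hus} Q. M. Hussain, \emph{On the totality of the solutions for the symmetrical incomplete block designs: $\lambda=2$, $k=5$ or $6$}, Sankhy\=a \textbf{7} (1945), 204--208.

\bibitem{LMT} M. Levit, B. Mohar and B. Tayfeh-Rezaie, \emph{Orthogonal signed graphs of degree 5}, arXiv:2609.08735 (2026).

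\bibitem{MS} J. McKee and C. Smyth, \emph{Integer symmetric matrices having all their eigenvalues in the interval $[-2,2]$}, J. Algebra \textbf{317} (2007), 260--290.

\bibitem{St} Z. Stani\'c, \emph{Signed graphs with two eigenvalues and vertex degree five}, Ars Math. Contemp. \textbf{22} (2022), \#P1.10.

\end{thebibliography}

\end{document}
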